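\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Words with finitely many values]{On words with finitely many values in iterated extensions of nilpotent and locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group-word $w$ is concise in a group $G$ if the verbal subgroup $w(G)$ is finite whenever $w$ takes only finitely many values in $G$. We prove the following theorem.

Let $\X$ be the smallest locally closed class that contains the virtually soluble groups of finite torsion-free rank, all (locally finite)-by-$\X$ groups, and all products of a nilpotent normal subgroup with an $\X$-subgroup. Then every word is concise in every nilpotent-by-$\X$ group.

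The class $\X$ contains all iterated wreath products of nilpotent and locally finite groups, so neither the derived length nor the number of layers of infinite rank is restricted. The conciseness problem for arbitrary residually finite groups is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_k)$ be a group-word. The values of $w$ in a group $G$ generate the verbal subgroup $w(G)$, and one would like to know which finiteness conditions pass from the set of values to this subgroup. The basic instance is due to P.~Hall. The word $w$ is \emph{concise} in $G$ if either $w$ takes infinitely many values in $G$ or $w(G)$ is finite. Hall asked whether all words are concise in all groups, and Ivanov \cite{ivanov} showed that they are not. The question remains open for residually finite groups, or equivalently for profinite groups (see \cite{jaikin,segal,AS}). We know of no answer for soluble groups either.

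Most progress has come from restricting the word. For example, Detomi, Morigi and Shumyatsky \cite{DMS} proved that if the values of a multilinear commutator $w$ in a profinite group $G$ are covered by countably many cosets of subgroups from a suitable class, then $w(G)$ is virtually in that class. They observed that other words seem to need different methods. For an arbitrary word, the simplest case of their statement (finitely many cosets of the trivial subgroup) is already Hall's question for profinite groups.

Much less is known when the word is arbitrary and the group is restricted instead. All words are concise in linear groups, by Merzlyakov \cite{merz}. By Turner-Smith \cite{TS}, they are also concise in groups all of whose quotients are residually finite, and hence in virtually abelian-by-polycyclic groups. Recently de las Heras and Zozaya \cite{HZ} extended these results to strong conciseness in the corresponding profinite groups. A finitely generated linear group satisfying a law is virtually nilpotent-by-abelian. Thus the groups that matter in these results, whether linear or abelian-by-polycyclic, are polycyclic-by-finite modulo a nilpotent normal subgroup.

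In this article we allow towers of any height above the nilpotent subgroup. Let $\X$ be the smallest class of groups which contains every virtually soluble group of finite torsion-free rank, and which contains a group $\Gamma$ whenever one of the following holds:
\begin{enumerate}
\item[(X1)] $\Gamma/C\in\X$ for some locally finite normal subgroup $C$;
\item[(X2)] $\Gamma=CH$, where $C$ is a nilpotent normal subgroup and $H\in\X$;
\item[(X3)] every finite subset of $\Gamma$ lies in a subgroup belonging to $\X$.
\end{enumerate}

\begin{theorem}\label{main}
Let $G$ be a group with normal subgroups $T\le N$ such that $T$ is periodic, $N/T$ is nilpotent and $G/N\in\X$. Then every word is concise in $G$.
\end{theorem}

No finiteness condition is imposed on $N$ or on the subgroups $C$, and $G$ need not split over $N$. The class $\X$ contains all iterated restricted wreath products of nilpotent and locally finite groups. So no nilpotent extension of such a wreath product, in particular no central extension, is a counterexample to Hall's question.

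We denote by $\N_c$ the variety of nilpotent groups of class at most $c$. The locally finite groups of exponent dividing $n$ form a variety $\B_n$, by the solution of the restricted Burnside problem \cite{zel1,zel2}.

\begin{corollary}\label{bounded}
Let $w$ be a word, and suppose that for some $n$ and $c$ every finite group satisfying the law $w\equiv1$ lies in $\B_n\N_c\B_n\N_c\B_n$. If $w$ takes at most $v$ values in a residually finite group $G$, then $w(G)$ is finite, of order bounded in terms of $w$ and $v$.
\end{corollary}

The case of the variety $\N_c\B_n$ corresponds to the words implying virtual nilpotency, which were treated in \cite{DMS2}.

Our method also gives information about arbitrary groups. A normal subgroup $B$ of $G$ is \emph{marginal} for $w$ if $w(g_1b_1,\dots,g_kb_k)=w(g_1,\dots,g_k)$ for all $g_i\in G$ and $b_i\in B$.

\begin{theorem}\label{marginal}
Suppose that $w$ takes only finitely many values in a group $G$ that has no nontrivial periodic normal subgroups. Then every metanilpotent normal subgroup of $G$ is marginal for $w$.
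\end{theorem}

These results fall short of solving Hall's problem for residually finite groups, or even for soluble groups. Every soluble group embeds in a member of $\X$, but a word with finitely many values in a subgroup may have infinitely many in the whole group. The extensions that we cannot treat are those in which a torsion-free abelian layer of infinite rank, lying above $N$, has no suitable supplement.

The proof removes the layers above $N$ one at a time while preserving $w(G)$. The values of $w$ are read in tensor powers of a relation module. Euler's identity for homogeneous polynomials turns their invariance under $N$ into the statement that they are homology classes. In homology a locally finite layer is invisible, while a supplemented nilpotent layer can be rescaled, and rescaling cannot move a finite set of values. The appearance of group homology in tensor powers of relation modules goes back to Kuz'min and St\"ohr; see \cite{stohr,EM}. Lemma \ref{supp} is a form of the familiar construction of nilpotent supplements \cite[Chapter 10]{LR}, and the ultraproduct argument for Corollary \ref{bounded} follows \cite{FM}.

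\section{Preliminary results}

If $w$ takes finitely many values in $G$, then $w(G)$ is finitely generated and its centralizer has finite index in $G$. By Schur's theorem, the elements of finite order in $w(G)$ form a finite subgroup with free abelian quotient. Hence factoring out a periodic normal subgroup of $G$ does not affect whether $w(G)$ is finite.

\begin{lemma}\label{normal}
Suppose that $w$ takes finitely many values in a group $G$ with no nontrivial periodic normal subgroups. Then $w(G)$ is free abelian of finite rank. If $N$ is a nilpotent normal subgroup, then $Nw(G)$ is torsion-free nilpotent and marginal for $w$.
\end{lemma}
\begin{proof}
The first claim follows from the remarks above. By Fitting's theorem $N_1=Nw(G)$ is nilpotent, and its torsion subgroup is normal in $G$ and hence trivial. Fix $g_i\in G$ and $a_i\in N_1$. There are $b_1,\dots,b_s\in N_1$ such that
$$w(g_1a_1^t,\dots,g_ka_k^t)=w(g_1,\dots,g_k)\,b_1^t\cdots b_s^t\qquad(t\in\Z).$$
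Represent $\langle b_1,\dots,b_s\rangle$ faithfully by unitriangular integer matrices. The entries of $b_1^t\cdots b_s^t$ are polynomials in $t$ that take finitely many values, so they are constant. Now compare $t=0$ with $t=1$.
\end{proof}

Call a group $\Gamma$ \emph{tame} if every word is concise in every group $G$ that has a nilpotent normal subgroup $N$ with $G/N$ a homomorphic image of $\Gamma$. Homomorphic images of tame groups are tame. The trivial group is tame by Lemma \ref{normal}. If every finite subset of $\Gamma$ lies in a tame subgroup, then $\Gamma$ is tame, because finitely many values are all attained in a finitely generated subgroup of $G$.

We will use the following theorem of Mal'cev \cite[Section 5.2]{LR}. Modulo a locally finite normal subgroup, a virtually soluble group of finite torsion-free rank has a torsion-free nilpotent normal subgroup of finite rank with virtually abelian quotient.

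Let $C$ be a torsion-free nilpotent normal subgroup of $\Gamma$, with rational Mal'cev completion $C_\Q$. Then $\Gamma$ embeds in the group $\Gamma_\Q=(C_\Q\rtimes\Gamma)/\{(c^{-1},c)\mid c\in C\}$. Here $\Gamma_\Q=C_\Q\Gamma$ and $C_\Q\cap\Gamma=C$.

\begin{lemma}\label{supp}
Assume that $C$ has finite rank and $\Gamma/C$ is virtually abelian. Then $\Gamma_\Q=C_\Q H$ for some virtually nilpotent subgroup $H$. If $\Gamma/C$ is finite, then $H$ can be chosen finite.
\end{lemma}
\begin{proof}
Among the supplements $H$ to $C_\Q$ for which $U=H\cap C_\Q$ is radicable, choose one with $U$ of least rank. Put $\Delta=H/U\cong\Gamma/C$. The $\Q\Delta$-module $U/U'$ has no nonzero quotient $M$ with $H^2(\Delta,M)=0$, since a complement to $M$ would yield a smaller supplement. If $\Delta$ is finite, it follows that $U=1$.

In general, let $\Delta_0$ be an abelian normal subgroup of finite index in $\Delta$. Write $U/U'=M_0\oplus M_1$ as a $\Q\Delta$-module, where $\Delta_0$ acts unipotently on $M_0$ and has no trivial composition factor in $M_1$. On a nontrivial simple $\Q\Delta_0$-module some element $\delta-1$ with $\delta\in\Delta_0$ is invertible, while it acts as zero on cohomology. Hence $H^2(\Delta_0,M_1)=0$, and therefore $H^2(\Delta,M_1)=0$. So $M_1=0$. By Hall's nilpotency criterion, the preimage of $\Delta_0$ in $H$ is nilpotent.
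\end{proof}

The next lemma is the Artin--Rees property for nilpotent groups \cite[Section 11.2]{passman}.

\begin{lemma}\label{AR}
Let $H$ be a finitely generated nilpotent group and $I$ the augmentation ideal of $\Q H$. If $U$ is a submodule of a finitely generated right $\Q H$-module $X$, then $U\cap XI^t\le UI$ for some $t$.
\end{lemma}

Finally, we recall some standard facts about presentations (see \cite{brown,MKS}). Let $\Gamma=F/R$ with $F$ free, and put
$$A=\Q\Gamma,\qquad V=(R/R')\otimes\Q .$$
Let $P$ be the free left $A$-module with one basis element $e_x$ for each free generator $x$ of $F$. Let $\partial\colon F\to P$ be the derivation with $\partial x=e_x$. It induces an embedding of $V$ in $P$, which fits into an exact sequence
$$0\to V\to P\to A\to\Q\to0.$$
Consequently, for every right $A$-module $M$,
\begin{equation}\label{hopf}
H_2(\Gamma,M)=\ker(M\otimes_AV\to M\otimes_AP).
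\end{equation}
This identification is natural with respect to morphisms of presentations and compatible maps of modules. An endomorphism $\varphi$ of $F$ with $\varphi(R)\le R$ acts on $P$ by $\varphi(ae_x)=\varphi(a)\partial(\varphi(x))$, and this extends its action on $V$.

By the Magnus--Witt theorem, $\gamma_n(R)/\gamma_{n+1}(R)$ embeds in $V^{\otimes n}$. The embedding is natural with respect to homomorphisms of free groups. Unadorned tensor products are taken over $\Q$.

\section{Proof of the main theorem}

Until the end of Proposition \ref{reduction} we make the following assumption.

\begin{hypothesis}\label{hyp}
Let $C$ be a normal subgroup of a group $\Gamma$, let $\sigma$ be an endomorphism of $\Gamma$ inducing the identity on $\Gamma/C$, and let $m\ge2$ be an integer. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $C$ is locally finite and $\sigma$ is the identity;
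\item[(b)] $C$ has a central series $C=C_1\ge\dots\ge C_{s+1}=1$ such that $\sigma(c)\equiv c^{m^i}\pmod{C_{i+1}}$ for all $c\in C_i$ and all $i$.
\end{enumerate}
\end{hypothesis}

Fix a presentation $\Gamma=F/R$, with $A,V,P$ as above, and let $S$ be the preimage of $C$ in $F$. Let $\M$ be the monoid of pairs $(\varphi,j)$, where $j\ge0$ and $\varphi$ is an endomorphism of $F$ inducing $\sigma^j$ on $\Gamma$. We abbreviate $(\varphi,j)$ to $\varphi$ and write $j=\deg\varphi$. Since $F$ is free, every degree occurs.

Let $\Lambda$ be a group on which $\sigma$ acts, such as a direct power $C^r$. By a \emph{$\Lambda$-module} we mean a $\Q$-vector space with a linear right action of $\Lambda$ and a linear left action of $\M$ such that
\begin{equation}\label{comp}
\varphi(y\lambda)=\varphi(y)\,\sigma^{\deg\varphi}(\lambda).
\end{equation}
A section $U/U'$ of such a module is \emph{inert} if $\Lambda$ acts trivially on it and the action of $\varphi\in\M$ depends only on $\deg\varphi$. On an inert section we write $\sigma$ for the common action of the elements of degree one. A module has \emph{weight at least $e$} if each element of each inert section is annihilated by a product of factors $\sigma-m^j$ with $j\ge e$.

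The twist $X(i)$ of a module $X$ is obtained by multiplying the action of each $\varphi$ by $m^{i\deg\varphi}$. If $X$ has weight at least $e$, then $X(i)$ has weight at least $e+i$.

\begin{lemma}\label{serre}
The modules of weight at least $e$ form a class closed under submodules, quotients, extensions, direct limits and direct sums.
\end{lemma}
\begin{proof}
Submodules and quotients are clear. Let $U/U'$ be an inert section of $X$ and let $X_1\le X$. Then $U/U'$ is an extension of the inert section $(U\cap X_1)/(U'\cap X_1)$ of $X_1$ by the inert section $(U+X_1)/(U'+X_1)$ of $X/X_1$. This deals with extensions. For a direct limit, pull $U$ and $U'$ back to a term of the system in which the given element is represented. Direct sums are direct limits of finite sums.
\end{proof}

\begin{lemma}\label{homology}
Let $M$ be a $C^{r+1}$-module of weight at least $e$. Suppose that the action of one factor $C$ extends to an action of $\Gamma$ that satisfies \eqref{comp} and commutes with the remaining factors $C^r$. Then each $C^r$-module $H_i(\Gamma,M)$ has weight at least $e$. Moreover, the kernel of
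$$H_i(\Gamma,M)\to H_i(\Gamma/C,H_0(C,M))$$
has weight at least $e+1$.
\end{lemma}
\begin{proof}
We first show that
\begin{itemize}
\item[(*)] $H_q(C,M)$ has weight at least $e$, and at least $e+1$ if $q\ge1$.
\end{itemize}
In case (a) this is immediate, because $H_0(C,M)$ is a quotient of $M$ on which $C$ acts trivially and the higher groups vanish.

Assume (b). Let $X$ be a $\Lambda$-module of weight at least $e$, and let $Z$ be a central subgroup of $\Lambda$ on which $\sigma$ acts as the $m^i$-th power map, with $i\ge1$. We claim that the $\Lambda/Z$-module $H_q(Z,X)$ has weight at least $e$, and at least $e+1$ if $q\ge1$.

Homology commutes with direct limits. Using this and the Lyndon--Hochschild--Serre spectral sequence, we may assume that $Z=\langle z\rangle$ is cyclic. The case $q=0$ is clear. The only other group that can be nonzero is $H_1(Z,X)$ with $z$ of infinite order. It is the space $X^z$ of fixed points, and $\varphi$ acts on it by
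$$y\mapsto\varphi(y)(1+z+\dots+z^{l-1}),\qquad l=m^{i\deg\varphi}.$$
Let $Y$ be the submodule of $X$ consisting of the elements fixed by some positive power of $z$. Then $Y=X^z\oplus Y(z-1)$ as a vector space, and $Y(z-1)$ is a submodule. The projection identifies $H_1(Z,X)$ with the twist $(Y/Y(z-1))(i)$. This proves the claim.

Now (*) follows by induction on $s$, from the spectral sequence
$$H_p(C/C_s,H_q(C_s,M))\Rightarrow H_{p+q}(C,M).$$

Finally, consider the spectral sequence with $E^2_{pq}=H_p(\Gamma/C,H_q(C,M))$, which converges to $H_{p+q}(\Gamma,M)$. The monoid $\M$ acts trivially on $\Gamma/C$. So the terms of the bar complex computing $E^2_{pq}$ are direct sums of copies of the $C^r$-module $H_q(C,M)$. Both assertions now follow from (*) and Lemma \ref{serre}, since the kernel in question is filtered by sections of the terms $E^2_{pq}$ with $q\ge1$.
\end{proof}

Write $\bar A,\bar V,\bar P$ for the objects attached to the presentation $\bar\Gamma=\Gamma/C=F/S$. For $n,r\ge0$ put
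$$X_{n,r}=V^{\otimes n}\otimes A^{\otimes r},\qquad \bar X_{n,r}=\bar V^{\otimes n}\otimes\bar A^{\otimes r}.$$
These are $C^r$-modules: $\M$ acts diagonally, and $C^r$ acts by right multiplication on the last $r$ factors. The inclusion $R\le S$ gives a homomorphism $\rho_{n,r}\colon X_{n,r}\to\bar X_{n,r}$.

\begin{lemma}\label{base}
The module $X_{0,r}$ has weight at least $0$, and the kernel of $\rho_{0,r}$ has weight at least $1$.
\end{lemma}
\begin{proof}
Here $X_{0,r}=\Q[\Gamma^r]$. In case (a), $\M$ acts trivially. Also, taking $C^r$-coinvariants is an exact functor which annihilates $\ker\rho_{0,r}$. So this kernel has no nonzero inert sections.

Assume (b). Every element of $C$ lies in a finitely generated $\sigma$-invariant subgroup of $C$. To see this, argue by downward induction on $i$: if $c\in C_i$ and $\sigma(c)=c^{m^i}c'$, adjoin $c$ to such a subgroup containing $c'$.

Let $U/U'$ be an inert section of $\Q[\Gamma^r]$ and let $u\in U$. Choose $g_1,\dots,g_d\in\Gamma^r$, in distinct cosets of $C^r$, and a finitely generated $\sigma$-invariant subgroup $H\le C^r$, such that all $g_i^{-1}\sigma(g_i)$ lie in $H$ and
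$$u\in Y=g_1\Q H\oplus\dots\oplus g_d\Q H .$$
Then $Y$ is $\sigma$-invariant. Let $I$ be the augmentation ideal of $\Q H$. By Lemma \ref{AR}, for some $t$ we have
$$U\cap YI^t\le(U\cap Y)I\le U'.$$
Hence $(U\cap Y)/(U'\cap Y)$ is a $\sigma$-invariant section of the finite-dimensional space $Y/YI^t$.

As a space with the operator $\sigma$, the factor $YI^a/YI^{a+1}$ is a direct sum of quotients of $((H/H')\otimes\Q)^{\otimes a}$. The eigenvalues of $\sigma$ on $(H/H')\otimes\Q$ are positive powers of $m$. So its eigenvalues on $YI^a/YI^{a+1}$ have the form $m^j$ with $j\ge a$. This proves the first assertion. If $U\le\ker\rho_{0,r}$, then $U\cap Y\le YI$, so only factors with $a\ge1$ occur.
\end{proof}

The following proposition is the main step of the proof.

\begin{proposition}\label{tensor}
For all $n,r\ge0$ the module $X_{n,r}$ has weight at least $0$, and the kernel and cokernel of $\rho_{n,r}$ have weight at least $1$.
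\end{proposition}
\begin{proof}
We use induction on $n$, for all $r$ simultaneously. Since $\rho_{0,r}$ is onto, the case $n=0$ is Lemma \ref{base}. Let $n\ge1$ and write $X=X_{n,r}$.

The cokernel of $V\to\bar V$ is $J=(C/C')\otimes\Q$. It is zero in case (a). In case (b) it has a finite filtration on each factor of which $\varphi$ acts as a scalar $m^{i\deg\varphi}$ with $i\ge1$. The cokernel of $\rho_{n,r}$ has a finite filtration by quotients of modules $X_{a,r}\otimes J^{\otimes(n-a)}$ with $a<n$. By induction, it has weight at least $1$.

Now let $U/U'$ be an inert section of $X$. Put
$$L=\bigoplus_{i=1}^nV^{\otimes(i-1)}\otimes A\otimes V^{\otimes(n-i)}\otimes A^{\otimes r}.$$
This is a direct sum of $n$ copies of $X_{n-1,r+1}$. We regard it as a right $A$-module through the new factor $A$. Then $L\otimes_AV$ is the direct sum of $n$ copies of $X$. Let
$$d\colon X\to L\otimes_AV,\qquad \mu\colon L\otimes_AV\to X$$
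be the diagonal map and the summation map. Both commute with $C^r$ and $\M$, and $\mu d(u)=nu$.

Write the image of $d(u)$ in $L\otimes_AP$ as $\sum_xd_x(u)\otimes e_x$. Thus, if $u=v_1\otimes\dots\otimes v_n\otimes b$ and $v_i=\sum_xa_{ix}e_x$, then the $i$-th component of $d_x(u)$ is obtained from $u$ by replacing $v_i$ with $a_{ix}$.

We claim that
\begin{equation}\label{derivative}
\mu\big(\varphi(d_x(u))\otimes v\big)\in U'
\end{equation}
for all $u\in U$, $\varphi\in\M$, $v\in V$ and all free generators $x$. By linearity we may assume that $v$ is the class of an element $f\in R$. For $t\in\Z$, let $\varphi_t\in\M$ have the same degree as $\varphi$, send $x$ to $f^t\varphi(x)$, and agree with $\varphi$ on the other generators. Then $\varphi_t(e_x)=\varphi(e_x)+tv$. Hence $\varphi_t(u)$ is a polynomial in $t$ whose linear coefficient is the element in \eqref{derivative}. As $U/U'$ is inert, this polynomial is constant modulo $U'$. This proves \eqref{derivative}.

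Let $L_1$ be the smallest subspace of $L$ that is invariant under $\Gamma$ and $C^r$ and contains all $\varphi(d_x(u))$ with $u\in U$ and $\varphi\in\M$. It is invariant under $\M$. Put $M=L/L_1$. By \eqref{derivative}, $\mu$ induces a homomorphism $M\otimes_AV\to X/U'$.

Since all $d_x(u)$ with $u\in U$ lie in $L_1$, formula \eqref{hopf} shows that the image $\tilde U$ of $d(U)$ in $M\otimes_AV$ is contained in $H_2(\Gamma,M)$. Since $\mu d=n$, the map $\mu$ sends $\tilde U$ onto $U/U'$. Therefore $U/U'$ is an inert section of $H_2(\Gamma,M)$. By induction $M$ has weight at least $0$, and by Lemma \ref{homology} so does $H_2(\Gamma,M)$. Thus $X$ has weight at least $0$.

Finally, suppose that $U\le\ker\rho_{n,r}$. Define $\bar L$ from $\bar V$ and $\bar A$ as $L$ was defined from $V$ and $A$, and let $\bar M$ be the quotient of $\bar L$ by the image of $L_1$. By induction, the kernel and cokernel of $L\to\bar L$ have weight at least $1$. Hence so do the kernel and cokernel of $M\to\bar M$. In particular $\bar M$ has weight at least $0$. Consider the maps
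$$H_2(\Gamma,M)\to H_2(\Gamma,\bar M)\to H_2(\bar\Gamma,\bar M).$$
The kernel of the first has weight at least $1$, by the long exact sequences of homology and the first assertion of Lemma \ref{homology}. The kernel of the second has weight at least $1$, by the second assertion of that lemma.

By the naturality of \eqref{hopf}, the composite is the restriction of the map $M\otimes_AV\to\bar M\otimes_{\bar A}\bar V$. This map annihilates $\tilde U$, because $\rho_{n,r}(U)=0$. So $\tilde U$, and with it $U/U'$, has weight at least $1$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $w$ takes finitely many values in a group $G$ with no nontrivial periodic normal subgroups. Let $N$ be a nilpotent normal subgroup containing $W=w(G)$, and let an epimorphism $\Gamma\to G/N$ be given. Then:
\begin{enumerate}
\item there is a group $G_1$, which is an extension of a nilpotent group by a homomorphic image of $\Gamma/C$, such that $w$ takes finitely many values in $G_1$ and $w(G_1)\cong W$;
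\item the subgroup of $G$ that corresponds to the image of $C$ in $G/N$ is marginal for $w$.
\end{enumerate}
In particular, if $\Gamma/C$ is tame, then $\Gamma$ is tame.
\end{proposition}
\begin{proof}
The epimorphism factors through $\Gamma/w(\Gamma)$. Hypothesis \ref{hyp} passes to this quotient, since $w(\Gamma)$ is fully invariant. So we may assume that $w(\Gamma)=1$.

Take for $F$ a free group mapping onto the fibre product of $\Gamma$ and $G$ over $G/N$, and let $\pi\colon F\to G$ be the resulting epimorphism. Then $w(F)\le R$ and $\pi(R)\le N$, and $\pi(S)$ is the subgroup in (2). Let $c$ be the nilpotency class of $N$.

If $\varphi,\varphi'\in\M$ have the same degree, then $\pi\varphi$ and $\pi\varphi'$ agree modulo $N$. By Lemma \ref{normal} they agree on $w(F)$. We may therefore define a homomorphism $\theta$ from $w(F)$ to the group of sequences in the free abelian group $W$ by
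$$\theta(u)=(\pi\varphi_j(u))_{j\ge0},$$
where $\varphi_j$ is any element of $\M$ of degree $j$. Each $u$ is a product of finitely many $w$-values and their inverses, so the sequence $\theta(u)$ takes only finitely many values. Applying $\varphi\in\M$ to $u$ shifts this sequence by $\deg\varphi$.

Let $K$ be an $\M$-invariant subgroup of $w(F)$, and put $K_n=K\cap\gamma_n(R)$. Then $K_1=K$ and $\theta(K_{c+1})$ is trivial. The space $(\theta(K_n)/\theta(K_{n+1}))\otimes\Q$ is a quotient of $(K_n/K_{n+1})\otimes\Q\le V^{\otimes n}$. So it is an inert section of $X_{n,0}$, on which $\sigma$ acts as the shift.

First take $K=w(F)$. By Proposition \ref{tensor}, each sequence $\theta(u)$ satisfies a linear recurrence whose characteristic roots are among $1,m,m^2,\dots$. A bounded sequence of this kind is constant. Hence the kernel of $\theta$ is the normal subgroup
$$D=w(F)\cap\ker\pi .$$

Next take $K=w(F)\cap\gamma_{c+1}(S)$. For $n\le c$ the image of $K_n$ in $\gamma_n(S)/\gamma_{n+1}(S)$ is trivial, so $K_n/K_{n+1}$ lies in $\ker\rho_{n,0}$. By Proposition \ref{tensor}, each sequence in $\theta(K)$ satisfies a linear recurrence whose characteristic roots are among $m,m^2,\dots$. Being constant, it is trivial. Therefore
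$$w(F)\cap\gamma_{c+1}(S)\le D .$$

Put $G_1=F/D\gamma_{c+1}(S)$. The image of $S$ in $G_1$ is a nilpotent normal subgroup, and the quotient is a homomorphic image of $\Gamma/C$. By the modular law,
$$w(G_1)\cong w(F)/D\cong W ,$$
and this isomorphism matches the $w$-values of $G_1$ with those of $G$. This proves (1).

The torsion-free group $w(G_1)$ meets the largest periodic normal subgroup of $G_1$ trivially. So Lemma \ref{normal}, applied to the quotient by that subgroup, shows that the image of $S$ in $G_1$ is marginal. Transporting this to $W$ gives (2).

For the last assertion, let $G$ be an extension of a nilpotent group $N$ by an image of $\Gamma$, and suppose that $w$ takes finitely many values in $G$. Factor out the largest periodic normal subgroup, replace $N$ by $Nw(G)$, and apply (1).
\end{proof}

We now drop Hypothesis \ref{hyp} and show how supplements give rise to case (b).

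\begin{lemma}\label{cover}
Let $\Gamma$, $H$ and $C^*$ be subgroups of a group, where $C^*$ is nilpotent and normalized by $H$. Suppose that
$$\Gamma=\langle c_ih_i\mid i\in I\rangle,\qquad H=\langle h_i\mid i\in I\rangle,$$
where $c_i\in C^*$, and that for some $d\ge1$ all the powers $c_i^d$ lie in $\Gamma$. Then $\Gamma$ is a homomorphic image of a group $\tilde\Gamma$ that satisfies Hypothesis \ref{hyp}(b) with $\tilde\Gamma/C\cong H$. In particular, if $H$ is tame, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the free nilpotent group, of the same class as $C^*$, on generators $y_{i,h}$ with $i\in I$ and $h\in H$. Form $\Phi\rtimes H$, where $gy_{i,h}g^{-1}=y_{i,gh}$ for $g\in H$. There is a homomorphism $\Phi\rtimes H\to C^*H$ which is the identity on $H$ and sends $y_{i,h}$ to $hc_ih^{-1}$.

Put $m=d+1$. Let $\sigma$ be the endomorphism of $\Phi\rtimes H$ that fixes $H$ and raises each $y_{i,h}$ to the $m$-th power. It acts on $\gamma_a(\Phi)/\gamma_{a+1}(\Phi)$ as the $m^a$-th power map. The subgroup
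$$\tilde\Gamma=\langle\, y_{i,1}^{m^j}h_i\mid i\in I,\ j\ge0\,\rangle$$
is $\sigma$-invariant. Its generators map to the elements $c_i^{m^j-1}(c_ih_i)$, which lie in $\Gamma$ because $d$ divides $m^j-1$. So $\tilde\Gamma$ maps onto $\Gamma$. Now take $C_a=\tilde\Gamma\cap\gamma_a(\Phi)$ and $C=C_1$. The last assertion follows from Proposition \ref{reduction}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We may factor out $T$, so it suffices to prove that all groups in $\X$ are tame. The class of tame groups is closed under (X1), by Proposition \ref{reduction} in case (a); in particular, finite groups are tame. It is closed under (X2), by Lemma \ref{cover} with $d=1$ and with all products $ch$ as generators. Closure under (X3) was noted in Section 2.

It remains to show that a virtually soluble group $\Gamma$ of finite torsion-free rank is tame. We may assume that $\Gamma$ is finitely generated, say by $g_1,\dots,g_t$. By Mal'cev's theorem and (X1), we may also assume that $\Gamma$ has a torsion-free nilpotent normal subgroup $C$ of finite rank with $\Gamma/C$ virtually abelian.

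By Lemma \ref{supp}, we can write $g_i=c_ih_i$ in $\Gamma_\Q$, where $c_i\in C_\Q$ and $H=\langle h_1,\dots,h_t\rangle$ is virtually nilpotent. For some $d\ge1$ all the powers $c_i^d$ lie in $C$. By Lemma \ref{cover}, it is enough to prove that $H$ is tame. Now $H$ has a torsion-free nilpotent normal subgroup of finite index. The same argument, applied to this subgroup with the second assertion of Lemma \ref{supp}, reduces the problem to a finite group. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{marginal}.}
Let $B$ be a metanilpotent normal subgroup of $G$. Choose $j$ such that $\gamma_j(B)$ is nilpotent, and put $N=\gamma_j(B)w(G)$. Apply the construction of Lemma \ref{cover} with $\Gamma=H=G/N$, $C^*=BN/N$ and $d=1$, taking all products $ch$ as generators. The subgroup $C$ of $\tilde\Gamma$ maps onto $BN/N$. So $BN$ is marginal by Proposition \ref{reduction}(2). \qed

\medskip
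\noindent{\bf Proof of Corollary \ref{bounded}.}
It is enough to bound $|w(G)|$ for finite groups $G$. Suppose that there are finite groups $G_i$, each with at most $v$ values of $w$, such that $|w(G_i)|\ge i$. Let $G$ be a nonprincipal ultraproduct of the $G_i$. Then $w$ takes at most $v$ values in $G$. In $G_i$, the products of at most $l$ values of $w$ and their inverses give at least $\min(l,i)$ distinct elements. Hence $w(G)$ is infinite.

Let $H$ be the ultraproduct of the centralizers $C_{G_i}(w(G_i))$. It is a normal subgroup of finite index in $G$, and $H/Z(H)\in\B_n\N_c\B_n\N_c\B_n$. So $G$ has normal subgroups $Z(H)\le T_1\le N\le H$ such that $T_1/Z(H)$ is locally finite, $N/T_1$ is nilpotent, and $G/N$ is (locally finite)-by-nilpotent-by-(locally finite). By (X1) and (X3), $G/N\in\X$.

By Schur's theorem $T_1'$ is periodic. Hence the elements of finite order in $T_1$ form a subgroup $T$, and $T_1/T$ is torsion-free abelian. Each element of $T_1/T$ has a positive power that is central in $H/T$, so $T_1/T$ is itself central in $H/T$. Therefore $N/T$ is nilpotent. Theorem \ref{main} now shows that $w(G)$ is finite, a contradiction. \qed

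\end{document}
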